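\documentclass[12pt,reqno]{amsproc}
\usepackage{mathrsfs, amsfonts, amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Hil}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Pac}{P_{ac}^{\infty}}
\newcommand{\PP}{\mathscr P_{ac}^{\infty}}
\newcommand{\ML}{\mathcal M\cap L^{1}(\mathcal M,\tau)}
\newcommand{\slim}{sot\text{-}\lim}

\begin{document}

\title[A short proof of the Kato-Rosenblum theorem]{Wave operators in semifinite von Neumann algebras: a short proof of the Kato-Rosenblum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47C15; Secondary: 47A40, 47A55}
\keywords{Generalized wave operators, Kato-Rosenblum theorem, trace class perturbations, von Neumann algebras}

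\begin{abstract}
Let $H$ and $H_1$ be self-adjoint operators affiliated with a semifinite von Neumann algebra $(\M,\tau)$, and assume that they differ by an element of $\ML$. Li, Shen, Shi and Wang proved that the wave operator exists on the norm absolutely continuous support of $H$ and implements a unitary equivalence between the norm absolutely continuous parts of $H$ and $H_1$. We give a short, self-contained proof. Convergence is read off from a single inequality, which is obtained by shifting time by one unit under the trace. The same inequality yields the Pearson and Kuroda-Birman theorems in $\M$. The algebra need not be countably decomposable or properly infinite.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Li, Shen, Shi and Wang \cite{LSSW} on trace class perturbations in semifinite von Neumann algebras.

Kato \cite{Kato57} and Rosenblum \cite{Rosenblum} showed that a trace class perturbation leaves the absolutely continuous part of a self-adjoint operator unchanged, up to a unitary equivalence given by the wave operators. Their arguments were considerably simplified by Pearson \cite{Pearson}, whose proof has become the standard one (see \cite[Theorem XI.7]{RS} and \cite{Yafaev}). The literal analogue of this theorem fails in a general semifinite von Neumann algebra. It was shown in \cite{LSSW} that it holds once absolute continuity is measured in the operator norm.

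To state their result we need some notation. Let $\M\subseteq\mathcal B(\Hil)$ be a von Neumann algebra with a faithful normal semifinite tracial weight $\tau$. Let $H$ be a self-adjoint operator affiliated with $\M$, with spectral resolution $\{E(\lambda)\}_{\lambda\in\R}$. Denote by $\Pac(H)$ the supremum of the projections $P\in\M$ for which $\lambda\mapsto PE(\lambda)P$ is locally absolutely continuous in norm (see Definition \ref{def:ac}). The following is Theorem 5.2.5 of \cite{LSSW}, where $\M$ is also assumed to be countably decomposable and properly infinite.

\vspace{0.2cm}

\textsc{Theorem} \ref{thm:KR}. {\em Let $H$ and $H_1$ be self-adjoint operators affiliated with $\M$. If $H_1-H\in\ML$, then the limit
\[
W_+=\slim_{t\to\infty}e^{itH_1}e^{-itH}\Pac(H)
\]
exists in $\M$ and satisfies
\begin{enumerate}
\item[(i)] $W_+^*W_+=\Pac(H)$ and $W_+W_+^*=\Pac(H_1)$;
\item[(ii)] $W_+HW_+^*=H_1\Pac(H_1)$.
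\end{enumerate}}

\vspace{0.2cm}

We know of two earlier proofs. The one in \cite{LSSW} follows Pearson. Put $W(t)=e^{itH_1}e^{-itH}$ and $Z=W(t)^*(W(t)-W(s))$. Pearson's method writes $Z-e^{iaH}Ze^{-iaH}$ as an integral of four terms and estimates each of them on suitable vectors, uniformly in $a$. It then removes the shifted term by a separate argument as $a\to\infty$. To supply these vectors in $\M$, the authors of \cite{LSSW} represent $\tau$ as a sum of vector functionals, introduce $\M$-$H$-smooth pairs, and differentiate vector-valued spectral functions. The second proof, by Li and Wang \cite{LW}, is stationary. It uses boundary values of resolvents, together with the weak and stationary wave operators studied in \cite{ZRHL}. Stationary methods for tuples of unitaries are considered in \cite{Li26}.

The present proof replaces these steps by one inequality. Suppose that $K\in\M$ is positive and that $K(t)=e^{-itH}Ke^{itH}$ decreases to $0$ as $t\to\infty$. With $D=W(1)-I$, unitary invariance of the trace gives
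\begin{equation}\label{eq:intro}
\big\|(W(t)-W(s))(K-K(1))^{1/2}\big\|_2^2\le 4\|DK(t)\|_1+4\|DK(s)\|_1
\end{equation}
(see Proposition \ref{prop:trace}). The right side tends to $0$ because $\tau$ is normal, so $W(t)$ converges on the range of $K-K(1)$. The derivation of \eqref{eq:intro} takes a few lines of algebra with bounded operators. It involves no integral and no auxiliary limit $a\to\infty$. It remains to find enough operators $K$, and for this we need only the density of one scalar measure and Parseval's identity. When $\M=\mathcal B(\Hil)$, the argument is a proof of the classical Kato-Rosenblum theorem, which we do not assume.

Several ingredients are borrowed. The idea of comparing $W(t)-W(s)$ with a time translate is Pearson's. Lemma \ref{lem:smooth} is an implication from Kato's theory of smooth operators \cite{Kato66}. Integrals of the kind that define $K$ occur in the study of positive commutators in \cite{Kato68} and in \cite[Proposition 5.3.1]{LSSW}. The cut-off in Lemma \ref{lem:cut} is essentially that of \cite[Section 4.2]{LSSW}, and the fact that ranges of adjoints of smooth operators span $\Pac(H)\Hil$ is \cite[Theorem 3.1.3]{LW}. Pairing with a positive commutator under the trace is in the spirit of Voiculescu's work \cite{Voi}, which gives strong wave operators for the Lorentz ideals $\mathcal C_p^-$ with $p>2$ (see also \cite{BV}). Deducing completeness from existence in both directions is Kato's classical argument, used in \cite{LSSW} as well. Our contribution is the inequality \eqref{eq:intro} and the resulting route to the theorem. We reprove everything we take from these papers.

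The paper has four sections. Section 2 fixes notation and records elementary facts about the trace norm. Section 3 constructs the operators $K$. In Section 4 we prove \eqref{eq:intro} and Theorem \ref{thm:KR}, and then deduce the Kuroda-Birman theorem.

\section{Preliminaries and Notation}

Throughout, $\M\subseteq\mathcal B(\Hil)$ is a von Neumann algebra with a faithful normal semifinite tracial weight $\tau$, and $H,H_1$ are self-adjoint operators affiliated with $\M$. Their spectral measures are $E(\cdot)$ and $E_1(\cdot)$, and $E(\lambda)$ stands for $E((-\infty,\lambda])$. The words \emph{weakly} and \emph{strongly} refer to the operator topologies.

\subsection{The trace norm}

For $A\in\M$, put $\|A\|_1=\tau(|A|)$ and $\|A\|_2=\tau(A^*A)^{1/2}$, allowing the value $\infty$. We use the following textbook facts (see \cite[Section V.2]{Takesaki}). The set
\[
\mathfrak m=\ML=\{X\in\M:\|X\|_1<\infty\}
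\]
is a self-adjoint two-sided ideal, $\|\cdot\|_1$ is a norm on it, and $\tau$ extends linearly to it. For $X\in\mathfrak m$ and $A,B\in\M$,
\[
|\tau(X)|\le\|X\|_1=\|X^*\|_1,\qquad \|AXB\|_1\le\|A\|\,\|X\|_1\|B\|,\qquad \tau(AX)=\tau(XA),
\]
and $A\mapsto\tau(XA)$ is weakly continuous on bounded sets. Also $\|AB\|_1\le\|A\|_2\|B\|_2$ when both factors are finite. Finally, some net of projections of finite trace increases to $I$.

\begin{lemma}\label{lem:tau}
Let $\{A_\alpha\}$ be a bounded net in $\M$.
\begin{enumerate}
\item[(i)] If $A_\alpha\to A$ weakly, then $\|A\|_1\le\liminf_\alpha\|A_\alpha\|_1$.
\item[(ii)] If $\|A_\alpha\|_2\to0$, then $A_\alpha\to0$ strongly.
\item[(iii)] If $A_\alpha=A_\alpha^*\to0$ strongly and $D\in\mathfrak m$, then $\|DA_\alpha\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A=U|A|$ be the polar decomposition. For a projection $Q\in\mathfrak m$,
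\[
\tau(|A|^{1/2}Q|A|^{1/2})=\tau(QU^*A)=\lim_\alpha\tau(QU^*A_\alpha)\le\liminf_\alpha\|A_\alpha\|_1 .
\]
Now let $Q$ increase to $I$.

(ii) By (i) and faithfulness, $0$ is the only weak cluster point of the bounded net $\{A_\alpha^*A_\alpha\}$. Hence $A_\alpha^*A_\alpha\to0$ weakly.

(iii) We have $\|DA_\alpha\|_1^2\le\||D|^{1/2}\|_2^2\,\||D|^{1/2}A_\alpha\|_2^2=\|D\|_1\,\tau(|D|A_\alpha^2)\to0$.
\end{proof}

\subsection{Duhamel's formula}

For $J\in\M$, the notation $H_1J-JH\in\mathfrak m$ means that $J\mathcal D(H)\subseteq\mathcal D(H_1)$ and that $H_1J-JH$ agrees on $\mathcal D(H)$ with some $B\in\mathfrak m$. When $J=I$, this says that $H_1=H+B$, since $H+B$ is self-adjoint. That condition is symmetric in $H$ and $H_1$. Only the case $J=I$ is needed for Theorem \ref{thm:KR}, but the proofs are the same for every $J$.

\begin{lemma}[{cf. \cite[Proposition 2.5.2]{LSSW}}]\label{lem:duhamel}
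Assume that $H_1J-JH\in\mathfrak m$, and let $W(t)=e^{itH_1}Je^{-itH}$. Then $W(t)-W(s)\in\mathfrak m$ for all $s,t\in\R$.
\end{lemma}

\begin{proof}
Differentiating $W(r)x$ gives
\[
(W(t)-W(s))x=i\int_s^te^{irH_1}Be^{-irH}x\,dr
\]
for $x\in\mathcal D(H)$, and hence for all $x\in\Hil$. Thus $W(t)-W(s)$ is a strong limit of Riemann sums of norm at most $|t-s|\|B\|$ and of trace norm at most $|t-s|\|B\|_1$. Apply Lemma \ref{lem:tau}(i).
\end{proof}

\subsection{Norm absolutely continuous support}

\begin{definition}[\cite{LSSW}]\label{def:ac}
A projection $P\in\M$ belongs to $\PP(H)$ if, for each compact interval and each $\epsilon>0$, there is a $\delta>0$ such that
\[
\sum_j\|PE(b_j)P-PE(a_j)P\|<\epsilon
\]
whenever $(a_j,b_j)$ are finitely many disjoint subintervals of total length less than $\delta$. The norm absolutely continuous support of $H$ is $\Pac(H)=\vee\{P:P\in\PP(H)\}$.
\end{definition}

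Conjugation by $e^{itH}$ maps $\PP(H)$ onto itself, so $\Pac(H)$ commutes with $e^{itH}$. If $x=Px$ with $P\in\PP(H)$, then $\lambda\mapsto\langle E(\lambda)x,x\rangle$ is locally absolutely continuous. Hence $\Pac(H)\le P_{ac}(H)$, the projection onto the usual absolutely continuous subspace. Rank one projections show that equality holds when $\M=\mathcal B(\Hil)$.

\section{Decaying Operators in Semifinite von Neumann Algebras}

In this section only $H$ is involved, and the trace plays no role. We write $|\Delta|$ for the Lebesgue measure of $\Delta\subseteq\R$.

\subsection{A cut-off and Kato's estimate}

\begin{lemma}\label{lem:cut}
Let $P\in\PP(H)$. There are Borel sets $\Omega_n$ increasing to $\R$ such that the operators $S_n=E(\Omega_n)P$ satisfy $\|S_n^*E(\Delta)\|^2\le n|\Delta|$ for every Borel set $\Delta$.
\end{lemma}

\begin{proof}
Let $v:\R\to\R$ be such that $v(b)-v(a)$ is the total variation, in norm, of $\lambda\mapsto PE(\lambda)P$ on $[a,b]$. Subdividing intervals does not change their total length, so $v$ is locally absolutely continuous by Definition \ref{def:ac}. Thus $dv=\rho\,d\lambda$ for a Borel function $\rho:\R\to[0,\infty)$. For each unit vector $x$, the inequality
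\[
\langle PE(\Delta)Px,x\rangle\le\int_\Delta\rho\,d\lambda
\]
holds for intervals $\Delta=(a,b]$. Both sides are measures, so it holds for all Borel sets. With $\Omega_n=\{\lambda:\rho(\lambda)\le n\}$, we obtain $\|S_n^*E(\Delta)\|^2=\|PE(\Delta\cap\Omega_n)P\|\le n|\Delta|$.
\end{proof}

\begin{lemma}[{cf. \cite[Theorem 5.1]{Kato66}}]\label{lem:smooth}
If $S\in\M$ and $\|S^*E(\Delta)\|^2\le c|\Delta|$ for all bounded intervals $\Delta$, then
\[
\int_0^\infty\|S^*e^{irH}x\|^2\,dr\le2\pi c\|x\|^2,\qquad\forall\ x\in\Hil.
\]
\end{lemma}

\begin{proof}
For $\delta>0$, put $F_j=E((j\delta,(j+1)\delta])$ and $H_\delta=\sum_{j\in\mathbb Z}j\delta F_j$. The Fourier series $S^*e^{irH_\delta}x=\sum_je^{ij\delta r}S^*F_jx$ converges uniformly in $r$. By Parseval's identity,
\[
\int_0^{2\pi/\delta}\|S^*e^{irH_\delta}x\|^2\,dr=\frac{2\pi}{\delta}\sum_j\|S^*F_jx\|^2\le\frac{2\pi}{\delta}\sum_jc\delta\|F_jx\|^2=2\pi c\|x\|^2 .
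\]
Since $\|e^{irH_\delta}-e^{irH}\|\le\delta|r|$, the result follows from Fatou's lemma as $\delta\to0$.
\end{proof}

\subsection{$H$-decaying operators}

\begin{definition}
For $K\in\M$ and $t\in\R$, write $K(t)=e^{-itH}Ke^{itH}$. We call $K$ $H$-decaying if $K(t)$ is decreasing in $t$ and tends strongly to $0$ as $t\to\infty$.
\end{definition}

For example, if $e^{-itH}$ is translation to the right on $L^2(\R)$, then the projection onto $L^2(0,\infty)$ is $H$-decaying.

\begin{proposition}\label{prop:span}
The ranges of the operators $K-K(1)$, where $K\in\M$ is $H$-decaying, span a subspace whose closure contains $\Pac(H)\Hil$.
\end{proposition}

\begin{proof}
Let $x$ be orthogonal to all these ranges, and let $P\in\PP(H)$. It is enough to show that $Px=0$. Take $S_n$ from Lemma \ref{lem:cut}. By Lemma \ref{lem:smooth}, the integral
\[
K=\int_0^\infty e^{-irH}S_nS_n^*e^{irH}\,dr
\]
converges strongly in $\M$. As $K(t)$ is the same integral taken over $[t,\infty)$, the operator $K$ is $H$-decaying. Hence
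\[
0=\langle(K-K(1))x,x\rangle=\int_0^1\|S_n^*e^{irH}x\|^2\,dr.
\]
The integrand is continuous, so $PE(\Omega_n)x=S_n^*x=0$. Letting $n\to\infty$ gives $Px=0$.
\end{proof}

\section{Existence and Completeness of Generalized Wave Operators}

\subsection{A trace inequality}

The next proposition is the main step.

\begin{proposition}\label{prop:trace}
Assume that $J\in\M$ and $H_1J-JH\in\mathfrak m$. Let $W(t)=e^{itH_1}Je^{-itH}$ and $D=W(1)-J$. If $K$ is $H$-decaying, then for all $s,t\in\R$,
\[
\big\|(W(t)-W(s))(K-K(1))^{1/2}\big\|_2^2\le4\|J\|\big(\|DK(t)\|_1+\|DK(s)\|_1\big).
\]
\end{proposition}

\begin{proof}
Put
\[
X=W(t)-W(s),\qquad Y=e^{iH_1}Xe^{-iH}=W(t+1)-W(s+1).
\]
Both have norm at most $2\|J\|$, and $X,Y,D\in\mathfrak m$ by Lemma \ref{lem:duhamel}. The operators $XK(1)X^*$ and $YKY^*$ are conjugate under the unitary $e^{iH_1}\in\M$, so they have the same trace. Therefore
\begin{align*}
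\|X(K-K(1))^{1/2}\|_2^2&=\tau(XKX^*)-\tau(YKY^*)\\
&=\tau\big((X-Y)KX^*\big)+\tau\big(YK(X-Y)^*\big)\\
&\le4\|J\|\,\|(Y-X)K\|_1 .
\end{align*}
Since $W(r+1)-W(r)=e^{irH_1}De^{-irH}$ for every $r$, we have
\[
(Y-X)K=e^{itH_1}DK(t)e^{-itH}-e^{isH_1}DK(s)e^{-isH}.
\]
The triangle inequality finishes the proof.
\end{proof}

We obtain Pearson's theorem in $\M$, which is Theorem 5.1.1 of \cite{LSSW}.

\begin{theorem}\label{thm:exist}
If $J\in\M$ and $H_1J-JH\in\mathfrak m$, then $e^{itH_1}Je^{-itH}\Pac(H)$ converges strongly to an element of $\M$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $K$ be $H$-decaying. By Lemma \ref{lem:tau}(iii), the right side in Proposition \ref{prop:trace} tends to $0$ as $s,t\to\infty$. By Lemma \ref{lem:tau}(ii),
\[
(W(t)-W(s))(K-K(1))^{1/2}\to0\quad\text{strongly}.
\]
Thus $W(t)x$ converges for every $x$ in the range of $K-K(1)$. Since $\|W(t)\|=\|J\|$, the vectors $x$ for which $W(t)x$ converges form a closed subspace. It contains $\Pac(H)\Hil$ by Proposition \ref{prop:span}. The limit operator lies in $\M$ because $\M$ is strongly closed.
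\end{proof}

\subsection{The Kato-Rosenblum theorem}

From now on $W(t)=e^{itH_1}e^{-itH}$, and we abbreviate $P_0=\Pac(H)$ and $P_1=\Pac(H_1)$.

\begin{lemma}\label{lem:complete}
Assume that both limits
\[
W_+=\slim_{t\to\infty}W(t)P_0,\qquad V_+=\slim_{t\to\infty}W(t)^*P_1
\]
exist. Then $W_+^*W_+=P_0$, $W_+W_+^*=P_1$ and $W_+HW_+^*=H_1P_1$.
\end{lemma}

\begin{proof}
Each $W(t)$ is unitary, so $W_+^*W_+=P_0$. Since $e^{isH_1}W(t)=W(t+s)e^{isH}$ and $P_0$ commutes with $e^{isH}$, we have
\begin{equation}\label{eq:intertwine}
e^{isH_1}W_+=W_+e^{isH},\qquad\forall\ s\in\R.
\end{equation}
A finite measure is determined by its Fourier transform, so $E_1(\lambda)W_+=W_+E(\lambda)$ for all $\lambda$.

Let $P\in\PP(H)$. The range projection of $W_+P$ is $Q=W_+PW_+^*$, and
\[
QE_1(\lambda)Q=W_+\,PE(\lambda)P\,W_+^*.
\]
Hence $Q\in\PP(H_1)$. As $P$ is arbitrary, $W_+\Hil\subseteq P_1\Hil$. By symmetry, $V_+\Hil\subseteq P_0\Hil$. Consequently, for every $x\in\Hil$,
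\[
\|W_+V_+x-P_1x\|=\lim_{t\to\infty}\|W(t)V_+x-P_1x\|=\lim_{t\to\infty}\|V_+x-W(t)^*P_1x\|=0.
\]
So the partial isometry $W_+$ has range $P_1\Hil$, that is, $W_+W_+^*=P_1$.

By \eqref{eq:intertwine}, the unitary $W_+:P_0\Hil\to P_1\Hil$ intertwines the restrictions of the two unitary groups. It therefore carries the generator of one to the generator of the other, domains included. This says that $W_+HW_+^*=H_1P_1$.
\end{proof}

\begin{theorem}\label{thm:KR}
Let $H$ and $H_1$ be self-adjoint operators affiliated with $\M$. If $H_1-H\in\ML$, then the limit
\[
W_+=\slim_{t\to\infty}e^{itH_1}e^{-itH}\Pac(H)
\]
exists in $\M$ and satisfies
\begin{enumerate}
\item[(i)] $W_+^*W_+=\Pac(H)\le P_{ac}(H)$ and $W_+W_+^*=\Pac(H_1)\le P_{ac}(H_1)$;
\item[(ii)] $W_+HW_+^*=H_1\Pac(H_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:exist} with $J=I$ to the pairs $(H,H_1)$ and $(H_1,H)$, and then use Lemma \ref{lem:complete}. The two inequalities in (i) were noted after Definition \ref{def:ac}.
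\end{proof}

\begin{remark}
Since $\PP(-H)=\PP(H)$, applying the theorem to $-H$ and $-H_1$ gives the same conclusions for the limit as $t\to-\infty$.
\end{remark}

\subsection{The Kuroda-Birman theorem}

This subsection is not needed for Theorem \ref{thm:KR}. It recovers Theorem 5.4.2 of \cite{LSSW} by the usual choice of $J$.

\begin{theorem}
The conclusions of Theorem \ref{thm:KR} hold under the assumption that $(H_1+i)^{-1}-(H+i)^{-1}\in\ML$.
\end{theorem}

\begin{proof}
Put $R=(H+i)^{-1}$, $R_1=(H_1+i)^{-1}$, $B=R-R_1$ and $J=R_1R$. Then $H_1J-JH=B$ on $\mathcal D(H)$, so Theorem \ref{thm:exist} applies. If $K$ is $H$-decaying, then by Lemma \ref{lem:tau}(iii),
\[
\|Be^{-itH}K\|_2^2=\|BK(t)\|_2^2\le\|B\|\,\|K\|\,\|BK(t)\|_1\to0 .
\]
The same holds for $K(1)$, which is also $H$-decaying. Lemma \ref{lem:tau}(ii) and Proposition \ref{prop:span} now show that $Be^{-itH}P_0\to0$ strongly. Hence
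\[
W(t)P_0R^2=e^{itH_1}Je^{-itH}P_0+e^{itH_1}Be^{-itH}P_0R
\]
converges strongly. As $R^2$ has dense range, $W(t)P_0$ converges strongly too. The assumption is symmetric in $H$ and $H_1$, so Lemma \ref{lem:complete} completes the proof.
\end{proof}

\end{document}
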